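\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\tb}{\boldsymbol\tau}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{\bf On the KP hierarchies of orthogonal type: spinor $\tau$-functions,
Fay identity and Adler-Shiota-van Moerbeke formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The BKP hierarchy is the case $r=1$ of the $BC_r$-KP hierarchies, which are of orthogonal
type for odd $r$ and of symplectic type for even $r$. We prove an Adler-Shiota-van Moerbeke
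formula for every odd $r$. It holds for a $\tau$-function with $2^{(r-1)/2}$ components,
which we construct and characterize by a bilinear identity. Among realizations of
$W^B_{1+\infty}$ with the usual Heisenberg action, fewer components do not suffice,
and for even $r$ no finite number does.
\\ \\
PACS: 02.30.Ik\\
Mathematics Subject Classification (2020): 37K10, 17B65\\
Keywords: $BC_r$-KP hierarchy, vertex operators, spinors, additional symmetries,
Fay identity, Adler-Shiota-van Moerbeke formula.
\end{abstract}

\section{Introduction}
The Kadomtsev-Petviashvili (KP) hierarchy has B\"acklund symmetries, which act linearly
on the $\tau$-function through a vertex operator \cite{DJKM}, and additional symmetries,
which act nonlinearly on the dressing operator \cite{OS}. The Adler-Shiota-van Moerbeke
(ASV) formula \cite{ASV,Dic} identifies the two. For the BKP hierarchy the formula is due to
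van de Leur \cite{L95}, and Tu \cite{Tu} derived it from the Fay identity.
It is also known for the multicomponent BKP and DKP hierarchies \cite{KL}
(see \cite{Wu,CCW} for two components), and recently for the KP-mKP and modified Toda
hierarchies \cite{FGW,GWZC}. For the CKP hierarchy, in contrast, Chang and Wu \cite{CW}
found that the additional symmetries act nonlinearly on their scalar $\tau$-function.

The CKP and BKP hierarchies are the members $r=0$ and $r=1$ of an infinite series of
reductions of KP, which goes back to Date, Jimbo, Kashiwara and Miwa \cite{DJKM6}.
In the $r$th member, called the $BC_r$-KP hierarchy, the Lax operator satisfies
$L^*=-QLQ^{-1}$ with $Q$ a differential operator of order $r$. Its additional symmetries
were constructed in \cite{ZZC}, and bilinear identities for its wave function and its squared
eigenfunction symmetries in \cite{GCLC}. These symmetries act linearly on the KP
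$\tau$-function. That function, however, depends on the even times, whose flows destroy the
reduction, so it amounts to infinitely many functions of the odd times. We know of no ASV
formula in the odd times alone for any $r\ne1$.

This paper has three main results. First, for $r=2k+1$ we attach to every formal solution a
$\tau$-function with $2^k$ components, and recover the solution from it by an explicit formula
(Theorems \ref{wave} and \ref{converse}). In particular the classical relation
$\tau_{KP}=\tau_{BKP}^2$ becomes
\[
\tau_{KP}\big|_{t_2=t_4=\cdots=0}=s_{(k,k-1,\dots,1)}(D)\,f\cdot g ,
\]
where $f,g$ are two BKP $\tau$-functions and the Hirota operator is a staircase Schur
polynomial. Second, we prove the ASV formula for all odd $r$ (Theorem \ref{ASV}).
The theorem of \cite{L95,Tu} is the case $k=0$. Third, within the class of linear
realizations defined in Section 6, we show that the parity of $r$, the vertex operator and
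the number $2^k$ are all forced (Theorem \ref{opt}).

The construction applies the Cartan-Chevalley description of spinors by their annihilators,
used for BKP in \cite{DJKM,KL}, to isotropic subspaces that are not maximal. The closest
earlier relations between KP and BKP $\tau$-functions are the bilinear expansions of
Harnad and Orlov \cite{HO} (see also \cite{L21}). They rest on the splitting of a charged
fermion into two neutral ones \cite{DJKM,JM}, of which Lemma \ref{key} is a bosonic counterpart.

\section{The $BC_r$-KP hierarchy}
Let $t=(t_1=x,t_3,t_5,\dots)$ and $\B=\C[[t]]$, with $\deg t_n=n$ and the topology defined by
this degree. Write $\pa_n=\pa/\pa t_n$, $\pa=\pa_1$, $\xi=\xi(t,z)=\sum t_nz^n$ and
$[s]=(s,s^3/3,s^5/5,\dots)$. For a pseudodifferential operator $P$, let $P_+$ be its
differential part, $P_-=P-P_+$, and $P^*$ its adjoint.

Fix an integer $r\ge0$ and put $k=(r-1)/2$. A solution of the $BC_r$-KP hierarchy is an operator
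$W=1+\sum_{i\ge1}w_i\pa^{-i}$, $w_i\in\B$, that satisfies the Sato equations
\begin{equation}\label{sato}
\pa_nW=-(L^n)_-W,\qquad L=W\pa W^{-1},\qquad n=1,3,5,\dots,
\end{equation}
and the constraint
\begin{equation}\label{constr}
Q_-=0,\qquad Q=(W^*)^{-1}\pa^rW^{-1}.
\end{equation}
Note that $L^*=-QLQ^{-1}$ and $Q^*=(-1)^rQ$. For $r=1$ this forces $Q=\pa$, which is the BKP
constraint $W^*\pa W=\pa$. We put
\[
w=We^{\xi},\qquad w^*=(W^*)^{-1}e^{-\xi},\qquad \psi=z^{-k}w .
\]

Let $H=\C((z^{-1}))$. The \emph{order} of a nonzero element is its highest exponent.
A \emph{wave series} is a product $Fe^\xi$ with $F\in\B((z^{-1}))$. Its Taylor coefficients in
$t$ lie in $H$. For a subspace $V\subset H$, let $V[[t]]$ be the space of power series with all
Taylor coefficients in $V$. It is stable under multiplication by $\B$, under the $\pa_n$, and
under every homogeneous linear operator on $\B$.

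\begin{lemma}\label{van}
Suppose that $V$ has no element of order less than $m$. Then a wave series in $V[[t]]$ of the form
$O(z^{m-1})e^\xi$ is zero.
\end{lemma}
\noindent Proof. A nonzero Taylor coefficient of $F$ of lowest degree is also a Taylor coefficient
of $Fe^\xi$. It would be an element of $V$ of order less than $m$. $\blacksquare$

\medskip
We use the following facts of Sato's theory \cite{SS,DJKM}. Solutions of (\ref{sato}) correspond
bijectively to subspaces $\mathcal W\subset H$ whose set of orders is $\{0,1,2,\dots\}$. The space
$\mathcal W$ is spanned by the $\pa^jw(0,z)$, and $w\in\mathcal W[[t]]$. Each solution is the
restriction to $t_2=t_4=\cdots=0$ of the KP solution defined by $\mathcal W$. Hence
$\res_z w(t,z)w^*(t',z)=0$ and
\begin{equation}\label{KP}
w=\frac{\tau_{KP}(t_1-\frac1z,-\frac1{2z^2},t_3-\frac1{3z^3},-\frac1{4z^4},\dots)}{\sigma(t)}\,e^\xi,
\qquad \sigma(t)=\tau_{KP}(t_1,0,t_3,0,\dots),
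\end{equation}
where $\tau_{KP}(0)=1$.

Equip $H$ with the symmetric form $(u,v)=\res_z z^{-1}u(z)v(-z)$. It vanishes if the orders of $u$
and $v$ have negative sum, and is nonzero if they have sum zero.

\begin{lemma}\label{iso}
Let $r=2k+1$ be odd, let $W$ solve (\ref{sato}), and put $V=z^{-k}\mathcal W$, $U=V^\perp$.
Then the orders of $U$ are $k+1,k+2,\dots$, and $U^\perp=V$. The constraint (\ref{constr}) holds
if and only if $U\subset V$.
\end{lemma}
\noindent Proof. We have $Q\psi=z^{k+1}w^*(t,-z)$, which lies in $U[[t]]$ by the KP bilinear
identity. Its $x$-derivatives at $t=0$ have the orders $k+1,k+2,\dots$. Since $V$ has all orders
$\ge-k$, the space $U$ has no order $\le k$, so these derivatives form a basis of $U$.
Likewise $U^\perp\supset V$ has no order less than $-k$, so $U^\perp=V$.
Now $U\subset V$ means $Q\psi\in V[[t]]$. As $Q_+\psi\in V[[t]]$, this is equivalent to
$Q_-\psi\in V[[t]]$, and by Lemma \ref{van} to $Q_-=0$. $\blacksquare$

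\medskip
Thus for a solution with $r$ odd, $V/U$ is a nondegenerate orthogonal space of dimension $r$.

\section{Vertex operators and spinor $\tau$-functions}
In this section $r=2k+1$ is odd. Let $G(z)f(t)=f(t-2[z^{-1}])$. The vertex operator
$X(z)=e^{\xi(t,z)}G(z)=\sum_nX_nz^n$ has the following standard properties \cite{DJKM,Mac}.
The operator $X_n$ has degree $n$, and
\begin{equation}\label{car}
X_mX_n+X_nX_m=2(-1)^n\de_{m,-n},\qquad X_01=1,\qquad X_{-n}1=0\quad(n>0).
\end{equation}
The Schur $Q$-functions $q_\nu=X_{\nu_1}\cdots X_{\nu_p}1$, with $\nu_1>\dots>\nu_p>0$, form a basis
of $\C[t]$. For $n>0$, and up to nonzero factors, $X_n$ adds the part $n$ to $\nu$ and $X_{-n}$
removes it. The result is zero when this is impossible. So the common kernel of the $X_{-n}$,
$n>k$, is the $2^k$-dimensional space
\[
S_k=\operatorname{span}\{q_\nu:\ \text{all }\nu_i\le k\}.
\]

For $v=\sum v_nz^n\in H$ put $X[v]=(X(z),v(z))=\sum(-1)^nv_{-n}X_n$. These operators on $\B$ are
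continuous, and $X[u]X[v]+X[v]X[u]=2(u,v)$. To a solution $W$ we attach the space
\[
S(W)=\{f\in\B:\ X[u]f=0\text{ for all }u\in U\}=\{f\in\B:\ X(z)f\in V[[t]]\}.
\]
The two descriptions agree because $U^\perp=V$.

\begin{proposition}\label{dim}
The space $S(W)$ has dimension $2^k$. Every nonzero homogeneous element of $S_k$ is the term of lowest
degree of an element of $S(W)$.
\end{proposition}
\noindent Proof. The space $U$ has a basis $u_n=z^n+O(z^k)$, $n>k$. Put
\[
\eta_n=\tfrac12X[u_n]=\tfrac12(-1)^nX_{-n}+\sum_{j\ge-k}c_{nj}X_j .
\]
If all $\eta_n$ kill $f$, then the $X_{-n}$, $n>k$, kill its lowest term. Hence $\dim S(W)\le2^k$.

Since $U$ is isotropic, $\eta_m\eta_n+\eta_n\eta_m=0$. Also $\eta_nX_m+X_m\eta_n=\de_{mn}$ for $m,n>k$.
Therefore the operators $P_n=1-X_n\eta_n$, $n>k$, commute with each other, and $\eta_nP_n=0$.
They do not lower degrees. If $h\in S_k$ is homogeneous, all terms of $(1-P_n)h$ have degree at least
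$\deg h+n-k$. So $P_{k+1}\cdots P_nh$ converges, as $n\to\infty$, to a series with lowest term $h$
that is killed by every $\eta_m$. $\blacksquare$

\medskip
A \emph{$\tau$-function} of $W$ is a column $\tb=(\tau_1,\dots,\tau_{2^k})^T$ whose entries form a basis
of $S(W)$. Choose orthonormal $v_1,\dots,v_r\in V$. The $X[v_i]$ anticommute with $X[U]$, so they
preserve $S(W)$. Thus $X[v_i]\tb=\gamma_i\tb$ for constant matrices of size $2^k$ with
\begin{equation}\label{dirac}
\gamma_i\gamma_j+\gamma_j\gamma_i=2\de_{ij},\qquad 1\le i,j\le r .
\end{equation}
Such Dirac matrices generate the full matrix algebra. Hence $S(W)$ is irreducible under $X[V]$.

\begin{proposition}[Bilinear identity]\label{bil}
With $\Omega=\sum_{i=1}^r\gamma_i\otimes\gamma_i$,
\begin{equation}\label{bileq}
\res_z z^{-1}e^{\xi(t-t',z)}\,\tb(t-2[z^{-1}])\otimes\tb(t'+2[z^{-1}])=\Omega\;\tb(t)\otimes\tb(t').
\end{equation}
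The basis of $S(W)$ can be chosen to consist of BKP $\tau$-functions.
\end{proposition}
\noindent Proof. The left side pairs $X(z)\tb(t)$ with $X(z)\tb(t')$. Their Taylor coefficients lie in
$V$, where $(v,v')=\sum_i(v,v_i)(v',v_i)$. This gives (\ref{bileq}).

Now take $e_{-k},\dots,e_k\in V$ with $(e_i,e_j)=\de_{i,-j}$. The involution $X[e_0]$ and the
idempotents $\frac12X[e_i]X[e_{-i}]$, $i>0$, commute, so $S(W)$ has a basis of common eigenvectors.
Such an eigenvector $f$ is killed by $X[e_i]$ or by $X[e_{-i}]$ for each $i>0$. Hence
\[
\big(X(z)f(t),X(z)f(t')\big)=\sum_iX[e_i]f(t)\,X[e_{-i}]f(t')=f(t)f(t'),
\]
which is the bilinear identity of BKP. $\blacksquare$

\medskip
For $r=1$ we have $\Omega=1$. For $r=3$ the matrix $(\Omega+1)/2$ exchanges the two factors, and
(\ref{bileq}) consists of the BKP and modified BKP identities of \cite{JM}.

As in \cite{DJKM,Tu}, put $X_B(\la,\mu)=e^{\xi(t,\mu)-\xi(t,\la)}G(-\la)G(\mu)$ and
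\begin{equation}\label{Z}
Z_B(\la,\mu)=\frac12\,\frac{\mu+\la}{\mu-\la}\,\big(X_B(\la,\mu)-1\big)
=\sum_{m\ge0}\frac{(\mu-\la)^m}{m!}\sum_{l\in\mathbb Z}\la^{-l}Z_{ml}.
\end{equation}
The operator $Z_{ml}$ is homogeneous of degree $m-l$, and $(Z_{ml}1)(0)=0$.
The adjoint of $z^l\pa_z^m$ for the form on $H$ is $(-1)^lz\pa_z^mz^{l-1}$. So the operators
\[
a_{ml}=z^l\pa_z^m-(-1)^lz\pa_z^mz^{l-1}
\]
span the Lie algebra $\g$ of skew elements of $\C[z,z^{-1}][\pa_z]$.

\begin{proposition}[B\"acklund transformations]\label{back}
The rule $a_{ml}\mapsto Z_{ml}$ extends to a linear map $a\mapsto Z_a$ on $\g$, and
\begin{equation}\label{comm}
[Z_a,X(z)]=aX(z),
\end{equation}
where $a$ acts on the variable $z$. If $\tb$ satisfies (\ref{bileq}) and $\ep^2=0$, then so does
$\tb+\ep Z_a\tb$.
\end{proposition}
\noindent Proof. Expanded in powers of $\la/\mu$, the operator $2Z_B$ differs from $X(\mu)X(-\la)$ by a
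scalar. By (\ref{car}),
\[
[Z_B(\la,\mu),X_n]=\la^{-n}X(\mu)-(-\mu)^{-n}X(-\la).
\]
Apply $\pa_\mu^m$, set $\mu=\la$ and take the coefficient of $\la^{-l}$. This gives (\ref{comm}) for
$a_{ml}$ (compare \cite{L95}). A continuous operator commuting with all $X_n$ maps $1$ into $S_0=\C$,
and is therefore a scalar. Hence (\ref{comm}) and $(Z_a1)(0)=0$ determine $Z_a$, and the map is well defined.

Put $R(f,g)=(X(z)f(t),X(z)g(t'))$. As $a$ is skew, (\ref{comm}) gives
\[
R(Z_af,g)+R(f,Z_ag)=(Z_a\otimes1+1\otimes Z_a)R(f,g).
\]
The last assertion follows, since $\Omega$ is a constant matrix. $\blacksquare$

\medskip
By the same argument $\omega(a,b)=[Z_a,Z_b]+Z_{[a,b]}$ is a scalar. This is the cocycle of the central
extension $W^B_{1+\infty}$ of $\g$.

\section{Orlov-Schulman operator and additional symmetries}
Here $r\ge0$ is arbitrary. We recall the symmetries of \cite{ZZC} in a basis adapted to $\g$.
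Let $\Gamma=\sum nt_n\pa^{n-1}$, and shift the Orlov-Schulman operator as follows:
\[
M=W(\Gamma-k\pa^{-1})W^{-1}.
\]
It is a power series in $t_3,t_5,\dots$ whose coefficients are pseudodifferential operators in $x$.
The shift is chosen so that $L\psi=z\psi$ and $M\psi=\pa_z\psi$. Each $a\in\g$ therefore determines an
operator $A$ with $A\psi=a\psi$. For $a=a_{ml}$ it is
\[
A_{ml}=M^mL^l-(-1)^lL^{l-1}M^mL .
\]
The additional flow of $a$ is
\begin{equation}\label{add}
\hat\pa_aW=-A_-W .
\end{equation}
It commutes with the flows (\ref{sato}), by \cite{OS}.

\begin{proposition}
The flows (\ref{add}) preserve the constraint (\ref{constr}).
\end{proposition}
\noindent Proof. Consider the anti-involution $\iota(P)=Q^{-1}P^*Q$. We have $\iota(L)=-L$.
From $\Gamma^*=\Gamma$ and $\pa^{-r}\Gamma\pa^r=\Gamma-r\pa^{-1}$ we get
$\iota(M)=M-L^{-1}=L^{-1}ML$. So $A_{ml}=M^mL^l-\iota(M^mL^l)$, and $A^*Q+QA=0$ for all $a\in\g$.
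Hence
\[
\hat\pa_aQ=(A_-)^*Q+QA_-=-(A_+)^*Q-QA_+ ,
\]
which has no negative part when $Q_-=0$. $\blacksquare$

\medskip
The proof also shows that the $A_{ml}$ span all polynomials $A$ in $L^{\pm1}$ and $M$ with $A^*Q+QA=0$.
Their generating series is
\begin{equation}\label{Y}
Y(\la,\mu)=\sum_{m\ge0}\frac{(\mu-\la)^m}{m!}\sum_{l\in\mathbb Z}\la^{-l-1}(A_{ml})_- .
\end{equation}
For $r=1$ it is the operator $Y_B(\la,\mu)$ of \cite{L95,Tu}.

\section{Fay identity and Adler-Shiota-van Moerbeke formula}
Let $r=2k+1$ be odd again. To compare the two kinds of symmetries we must express $w$ through $\tb$.
We first record the addition formula contained in (\ref{bileq}).

\begin{proposition}[Fay identity]
For $n\ge1$ and $y=2[s_1]+\dots+2[s_n]$,
\[
\sum_{i=1}^n\Big(\prod_{j\ne i}\frac{s_i+s_j}{s_i-s_j}\Big)\,\tb(t+y-2[s_i])\otimes\tb(t+2[s_i])
=\frac{\Omega-(-1)^n}{2}\;\tb(t+y)\otimes\tb(t).
\]
\end{proposition}
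\noindent Proof. Replace $(t,t')$ by $(t+y,t)$ in (\ref{bileq}). The exponential becomes
\[
\prod_i\frac{1+s_iz}{1-s_iz}=(-1)^n+\sum_i\frac2{1-s_iz}\prod_{j\ne i}\frac{s_i+s_j}{s_i-s_j}.
\]
Now use $\res_z z^{-1}F(z)/(1-sz)=F(1/s)$, valid for power series $F$ in $z^{-1}$. $\blacksquare$

\medskip
For $r=1$ and $n=4$ this is the quadrisecant identity of \cite{Tu}.
The differential identities that we need are easier to obtain directly.

For a finite sequence $\nu$ of integers let $s_\nu=\det(h_{\nu_i-i+j})$, where
$\sum h_n\zeta^n=\exp\sum_{n\ge1}p_n\zeta^n/n$. To form $s_\nu(D)$, replace $p_n$ by the Hirota derivative
$D_n$ for odd $n$ and by $0$ for even $n$. Here $P(D)f\cdot g=P(\pa_y)f(t+y)g(t-y)|_{y=0}$.
Put $\de_j=(j,j-1,\dots,1)$, with $\de_0=\de_{-1}=\emptyset$, and define for $j\ge-1$
\[
\beta_j(f,g)=s_{\de_j}(D)f\cdot g,\qquad
\Phi_j(f,g)=\beta_j(f,X(z)g)-(-1)^j\beta_j(X(z)f,g).
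\]
For $j=1,2,3$ the operators $s_{\de_j}(D)$ are
\[
D_1,\qquad \tfrac13(D_1^3-D_3),\qquad \tfrac1{45}(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5).
\]

\begin{lemma}\label{key}
For arbitrary $f,g\in\B$ and $j\ge-1$,
\[
\Phi_j(f,g)=2e^\xi\sum_{i\ge0}z^{-j-1-2i}\big(s_{(j+1+2i,\de_j)}(D)f\cdot g\big)(t-[z^{-1}]).
\]
In particular $\Phi_j(f,g)=2z^{-j-1}\big(\beta_{j+1}(f,g)+O(z^{-1})\big)e^\xi$.
\end{lemma}
\noindent Proof. For a polynomial $P$ in $D_1,D_3,\dots$, the definition of $X(z)$ gives
\[
P(D)f\cdot X(z)g=e^\xi\Big(e^{\sum_{n\ \rm odd}D_nz^{-n}/n}P(D_1-z,D_3-z^3,\dots)f\cdot g\Big)(t-[z^{-1}]).
\]
Bernstein's formula \cite[I.5, Ex.~29]{Mac} states that
\[
e^{\sum_{n\ge1}p_nz^{-n}/n}\,s_\nu(p_1-z,p_2-z^2,\dots)=\sum_{n\in\mathbb Z}s_{(n,\nu)}z^{-n}.
\]
All hook lengths of $\de_j$ are odd, so by the Murnaghan-Nakayama rule $s_{\de_j}$ does not involve
$p_2,p_4,\dots$. Therefore
\[
\beta_j(f,X(z)g)=e^\xi\sum_nz^{-n}\big(s_{(n,\de_j)}(D)f\cdot g\big)(t-[z^{-1}]).
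\]
The same computation gives $\beta_j(X(z)f,g)$, with the factor $(-z)^{-n}$ in place of $z^{-n}$.
So only the terms with $n\equiv j+1\pmod2$ survive in $\Phi_j$, and they are doubled.

Pad a partition $\nu$ with zeros. If $n=\nu_i-i$ for some $i\ge1$, the determinant $s_{(n,\nu)}$ has two equal
rows. For $\nu=\de_j$ these values include all of $j-1,j-3,j-5,\dots$. Hence the sum starts at $n=j+1$, where
$s_{(j+1,\de_j)}=s_{\de_{j+1}}$. $\blacksquare$

\begin{theorem}[Differential Fay identities]\label{wave}
Let $W$ be a solution and $f,g\in S(W)$. Then
\begin{equation}\label{dfay}
\Phi_{k-1}(f,g)=2\beta_k(f,g)\,\psi,\qquad \Phi_j(f,g)=0\quad(j\ge k).
\end{equation}
The form $\langle f,g\rangle=\beta_k(f,g)(0)$ on $S(W)$ is nondegenerate, and
\begin{equation}\label{square}
s_{\de_k}(D)f\cdot g=\langle f,g\rangle\,\sigma .
\end{equation}
Whenever $\langle f,g\rangle\ne0$, the wave function is
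\begin{equation}\label{wf}
w=\frac{z^k\Phi_{k-1}(f,g)}{2\beta_k(f,g)}
=\frac{\sum_{i\ge0}z^{-2i}\big(s_{(k+2i,\de_{k-1})}(D)f\cdot g\big)(t-[z^{-1}])}
{\big(s_{\de_k}(D)f\cdot g\big)(t)}\;e^\xi .
\end{equation}
\end{theorem}
\noindent Proof. Each $\Phi_j(f,g)$ is a $\B$-linear combination of derivatives of $X(z)f$ and $X(z)g$, so it
lies in $V[[t]]$. By Lemma \ref{key}, the series $\Phi_{k-1}-2\beta_k\psi$ and $\Phi_j$, $j\ge k$, are
$O(z^{-k-1})e^\xi$. Lemma \ref{van} gives (\ref{dfay}), and (\ref{wf}) follows.

We next show that the form is nonzero. In Lemma \ref{key} take $j\ge0$, $f=1$, $g=q_{\de_{j+1}}$ and $t=0$.
The coefficient of $z^{-j-1}$ gives
\[
2\beta_{j+1}(1,q_{\de_{j+1}})(0)=\beta_j(1,X_{-j-1}q_{\de_{j+1}})(0)=2(-1)^{j+1}\beta_j(1,q_{\de_j})(0).
\]
So $\beta_k(1,q_{\de_k})(0)=\pm1$. By Proposition \ref{dim} there are $f,g\in S(W)$ with lowest terms $1$ and
$q_{\de_k}$. Since $s_{\de_k}$ is homogeneous of the same degree as $q_{\de_k}$, we get $\langle f,g\rangle=\pm1$.

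Pairing $\Phi_k=0$ with $v\in V$ gives $\langle f,X[v]g\rangle=(-1)^k\langle X[v]f,g\rangle$ on $S(W)$.
So the kernel of the form is stable under $X[V]$, and by irreducibility it is zero.

Finally put $\hat w=we^{-\xi}$ and $\rho=\beta_k(f,g)/\sigma$. After the shift $t\mapsto t+[z^{-1}]$, the series
$\beta_k(f,g)\hat w$ is even in $z$, by (\ref{dfay}) and Lemma \ref{key}. So is the invertible series
$\sigma\hat w$, by (\ref{KP}). Hence $\rho(t+[z^{-1}])=\rho(t-[z^{-1}])$, that is, $G(z)\rho=\rho$.
Comparing powers of $z$ gives successively $\pa_1\rho=\pa_3\rho=\dots=0$. This proves (\ref{square}). $\blacksquare$

\medskip
By Proposition \ref{bil}, $f$ and $g$ in (\ref{wf}) can be taken to be BKP $\tau$-functions.

For example, let $r=3$ and $W=(1-c^2\pa^{-2})^{-1/2}$ with $c\ne0$, so that $Q=\pa^3-c^2\pa$.
Then $V=(z^2-c^2)^{-1/2}\C[z]$, and $S(W)$ is spanned by $f=e^{\xi(t,c)/2}$ and $g=e^{-\xi(t,c)/2}$.
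Here $D_1f\cdot g=c$, so $\sigma=1$ for every $c$. Thus the scalar function $\sigma$ does not determine the
solution, and no power of it could replace $\tb$.

The bilinear identity also characterizes $\tau$-functions.

\begin{theorem}\label{converse}
Let $\gamma_1,\dots,\gamma_r$ be matrices of size $2^k$ satisfying (\ref{dirac}). Suppose that $\tb\in\B^{2^k}$
satisfies (\ref{bileq}) and has entries $f,g$ with $\beta_k(f,g)(0)\ne0$. Then $\tb$ is a $\tau$-function of a
unique solution of the $BC_r$-KP hierarchy.
\end{theorem}
\noindent Proof. Let $V$ be the span of the Taylor coefficients of the entries of $X(z)\tb$. By (\ref{bileq}) the
form on $V$ has rank at most $r$. The series $\Psi=\Phi_{k-1}(f,g)/(2\beta_k(f,g))$ lies in $V[[t]]$.
By Lemma \ref{key}, $e_n=\pa^{n+k}\Psi(0,z)\in V$ has order $n$ for each $n\ge-k$.

Consider finitely many elements whose orders are distinct and form a set symmetric about $0$. Their Gram matrix
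is triangular with respect to the antidiagonal, and invertible. An element of $V$ of order $-m<-k$ would thus
give, together with $e_{-k},\dots,e_k$ and $e_m$, rank at least $r+2$. So the orders of $V$ are exactly the
integers $\ge-k$, and $z^kV$ defines a solution $W$ of (\ref{sato}).

The form is nondegenerate on the $r$-dimensional span $E$ of $e_{-k},\dots,e_k$. The bound on the rank then
gives $V=E\oplus(V\cap V^\perp)$. So $V\cap V^\perp$ has every order $>k$, while $V^\perp$ has no others. Hence
$V^\perp\subset V$, and $W$ satisfies (\ref{constr}) by Lemma \ref{iso}.

The entries of $\tb$ lie in $S(W)$ by the definition of $V$. Taking Taylor coefficients in $t'$ in
(\ref{bileq}) shows that their span is stable under $X[V]$. By irreducibility they span $S(W)$, so they form a
basis. Uniqueness follows from (\ref{wf}). $\blacksquare$

\medskip
We can now prove the main theorem.

\begin{theorem}[ASV formula]\label{ASV}
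Let $r$ be odd, let $W$ solve the $BC_r$-KP hierarchy, and let $f,g\in S(W)$ satisfy $\langle f,g\rangle\ne0$.
For every $a\in\g$, the variation $\de f=Z_af$, $\de g=Z_ag$ induces through (\ref{wf}) the additional symmetry
$\de w=-A_-w$. Equivalently,
\begin{equation}\label{asv}
X_B(\la,\mu)\,w(t,z)=2\la\,\frac{\la-\mu}{\la+\mu}\,Y(\la,\mu)\,w(t,z)
\end{equation}
as power series in $\mu-\la$. The left side denotes the variation of $w$ induced by $\de\tb=X_B(\la,\mu)\tb$.
\end{theorem}
\noindent Proof. By (\ref{comm}),
\[
X(z)\,\de f+aX(z)f=Z_aX(z)f\in V[[t]],
\]
and the same holds for $g$. Formula (\ref{wf}) has the form
\[
\psi=\mathcal D_1X(z)f+\mathcal D_2X(z)g .
\]
Here $\mathcal D_1,\mathcal D_2$ are differential operators in $t$ with coefficients in $\B$. They depend on $f$
and $g$ but not on $z$, so they commute with $a$. Both they and their variations preserve $V[[t]]$. Therefore
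$\de\psi+a\psi\in V[[t]]$. Since $a\psi=A\psi$ and $A_+\psi\in V[[t]]$, we obtain
\[
\de\psi+A_-\psi\in V[[t]].
\]
Lemma \ref{key} is a bilinear identity for arbitrary pairs of series, so it applies to $f+\ep\,\de f$ and
$g+\ep\,\de g$. It shows that the leading coefficient of $\psi$ remains $1$. Thus $\de\psi=O(z^{-k-1})e^\xi$,
and $A_-\psi$ has the same form. By Lemma \ref{van}, $\de\psi=-A_-\psi$.

By (\ref{Z}) and (\ref{Y}), $Z_B(\la,\mu)$ therefore induces $-\la Y(\la,\mu)w$. The identity operator induces
zero, since (\ref{wf}) is unchanged by rescaling $f$ and $g$. As $X_B=1+2\frac{\mu-\la}{\mu+\la}Z_B$, we get
(\ref{asv}). $\blacksquare$

\medskip
For BKP, invariance under an additional flow is a $W$-constraint on $\tau$. In general the constraint has a
matrix on the right side.

\begin{corollary}\label{cons}
A solution is fixed by $\hat\pa_a$ if and only if $Z_a\tb=C\tb$ for a constant matrix $C$.
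\end{corollary}
\noindent Proof. If $A_-=0$, then $a\psi\in V[[t]]$, so $aV\subset V$. By (\ref{comm}), $Z_a$ then preserves $S(W)$.
Conversely, if $Z_a$ preserves $S(W)$, then (\ref{dfay}) holds for the varied pair with the same $\psi$.
So $\de w=0$, and $A_-=0$ by Theorem \ref{ASV}. $\blacksquare$

\section{Symplectic type and the number of components}
Now let $r\ge0$ be arbitrary. One might hope that other operators give an ASV formula for even $r$, or one with
fewer components for odd $r$. By a \emph{realization of level $\kappa\ne0$} we mean a linear map $a\mapsto Z'_a$
from $\g$ to the continuous operators on $\B^N$, with $N$ finite, such that
\[
[Z'_a,Z'_b]+Z'_{[a,b]}=\kappa\,\omega(a,b),\qquad
Z'_{z^n}=\pa_n,\qquad Z'_{z^{-n}}=\tfrac12\kappa nt_n\qquad(n=1,3,\dots).
\]
The $Z_a$, acting on each component, form a realization of level $1$.

Call $a\in\g$ \emph{admissible} if $\hat\pa_a$ fixes the solution $W=1$ of the $BC_r$-KP hierarchy. Suppose that
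an ASV formula holds for some realization, with $\tau$-functions in $\B^N$ determined by the solution up to
constant matrices. Applying all constant matrices to a $\tau$-function of $W=1$ then gives a finite-dimensional
space. As in Corollary \ref{cons}, we require that the admissible $Z'_a$ preserve this space, or at least some
nonzero subspace of it. For $\tau$-functions determined up to a scalar factor, the line of $\tau$-functions of
$W=1$ is automatically such a subspace.

\begin{theorem}\label{opt}
Suppose that a realization has a nonzero finite-dimensional subspace of $\B^N$ that is stable under $Z'_a$ for all
admissible $a$. Then $r$ is odd, $\kappa=1$, and $Z'_a=Z_a$ for all $a\in\g$. The components of the elements of
the subspace span exactly the $2^k$-dimensional space $S_k$.
\end{theorem}
\noindent Proof. Put $\theta=z\pa_z$. The algebra $\g$ is spanned by the operators $z^dp(\theta+d/2)$, where $p$ is
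a polynomial with $p(-y)=(-1)^{d+1}p(y)$. Its elements of order at most one in $\pa_z$ are spanned by the $z^n$,
$n$ odd, and the $\ell_n=z^n(\theta+n/2)$, $n$ even. The $\ell_n$ satisfy $[\ell_m,\ell_n]=(n-m)\ell_{m+n}$, so
they span a Witt algebra, which is simple and infinite-dimensional. From (\ref{Z}),
\[
Z_{\ell_n}=\sum_{i+j=n}{:}Z_{z^i}Z_{z^j}{:}\,,\qquad \omega(\ell_n,\ell_{-n})=\frac{n^3+2n}{24},
\]
where $i,j$ are odd and the colons place derivatives on the right.

\emph{Step 1: first order operators.} We use the coset argument of \cite{GKO}. Let $(Kf)(t)=f(\sqrt\kappa\,t)$.
Then $Z'_{z^n}=\sqrt\kappa\,KZ_{z^n}K^{-1}$ for all odd $n$. Also $\omega(\ell_m,z^n)=0$, because $m+n\ne0$.
Hence $C_m=Z'_{\ell_m}-KZ_{\ell_m}K^{-1}$ commutes with all $t_n$ and $\pa_n$, and so is a constant matrix.
It follows that
\[
[C_m,C_n]+(n-m)C_{m+n}=(\kappa-1)\,\omega(\ell_m,\ell_n).
\]
The Witt algebra has no nonzero homomorphism to $\mathfrak{pgl}_N$, so all $C_m$ are scalars. Taking $m=0$ gives
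$C_n=0$ for $n\ne0$. Taking $m+n=0$ gives $-2mC_0=(\kappa-1)(m^3+2m)/24$ for all even $m$. Thus $\kappa=1$ and
$C_0=0$.

\emph{Step 2: higher orders.} Let $m\ge2$, and suppose that $Z'_a=Z_a$ for all $a$ of order less than $m$. For $a$ of
order at most $m$, the difference $C(a)=Z'_a-Z_a$ commutes with all $t_n$ and $\pa_n$, because $[a,z^n]$ has order
less than $m$. So $C(a)$ is a constant matrix. It then commutes with $Z_{\ell_n}$, which gives $C([\ell_n,a])=0$.
If $a$ has leading term $z^d\theta^m$, then $[\ell_n,a]$ equals $(d-mn)z^{d+n}\theta^m$ plus terms of lower order.
These commutators span the elements of order $m$ modulo lower order. By induction $Z'=Z$.

\emph{Step 3: the invariant subspace.} Let $T\subset\B$ be the span of the components. It is nonzero,
finite-dimensional, and stable under the admissible $Z_a$. At $W=1$ we have
$A_-e^\xi=z^kaz^{-k}e^\xi-A_+e^\xi$. So by Lemma \ref{van}, $a$ is admissible whenever $z^kaz^{-k}$ preserves $\C[z]$.

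In particular $a=p(\theta)$ is admissible for every odd $p$, and $Z_aq_\nu=\sum_ip(\nu_i)\,q_\nu$ by (\ref{comm}).
These operators include the degree operator, and they separate the $q_\nu$. Hence $T$ is spanned by finitely many
$q_\nu$.

Next let $n\ne0$ and $a=z^{-n}p(\theta-n/2)\in\g$. Then
\begin{equation}\label{modes}
Z_a=\frac12\sum_{i>j,\ i+j=n}(-1)^j\,p\Big(\frac{i-j}2\Big)X_iX_j ,
\end{equation}
because both sides have degree $n$ and have the commutator $p(m+n/2)X_{m+n}$ with $X_m$.
This $a$ is admissible if $p(h-n/2)=0$ for all $h$ in
\[
I_n=\{-k,-k+1,\dots,-k+n-1\}\qquad(I_n=\emptyset\text{ for }n<0).
\]
Only finitely many terms of (\ref{modes}) act nontrivially on $T$, and a polynomial of given parity can take
arbitrary values at finitely many positive points. We conclude that
\begin{equation}\label{free}
X_iX_jT\subset T\qquad\text{if } i>j,\quad i+j\ne0,\quad i,j\notin I_{i+j}.
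\end{equation}

If $r$ is even, $I_n$ contains no integers. Then for $q_\nu\in T$, all $X_{i+1}X_iq_\nu$ with $i$ large lie in $T$.
They are linearly independent, a contradiction. So $r$ is odd.

Suppose that $q_\nu\in T$ and $\nu_1>k$. Then (\ref{free}) applies to $X_iX_{-\nu_1}$ for all large $i$, and we
reach the same contradiction. Hence $T\subset S_k$. Finally (\ref{free}) applies to $X_iX_0$ and $X_0X_{-i}$ for
$1\le i\le k$. These operators add and remove the part $i$, so $T=S_k$. $\blacksquare$

\medskip
For $r=0$, this extends the failure of linearity found in \cite{CW} for a scalar $\tau$-function to realizations
with any finite number of components. Together, Theorems \ref{ASV} and \ref{opt} show that the $BC_r$-KP hierarchy
has an ASV formula of this kind exactly when it is of orthogonal type.

\end{document}
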